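\documentclass[letterpaper, 11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pr}{pr}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}

\title{Faces of the Barvinok-Novik orbitope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Barvinok-Novik orbitope is the convex hull of the symmetric trigonometric moment curve in $\R^{2k}$. Smilansky found its faces for $k=2$, and work of Barvinok, Novik and Vinzant gives its edges for all $k$. Here we describe its faces of every dimension for all $k$. We determine which sign patterns a face can have, show that up to rotation the faces with a given pattern form the closure of a single cell, and parametrize the exposed faces. We then find the irreducible components of the algebraic boundary. Their number depends on the divisors of $2k-1$, and for $k\geq 2$ it equals $k$ exactly when $2k-1$ is prime.
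\end{abstract}

\section{The symmetric moment curve and its sign patterns}

In their search for a centrally symmetric counterpart of the cyclic polytope, Barvinok and Novik \cite{BN} introduce the curve
\[SM_{2k}(\theta)=(\cos\theta,\cos 3\theta,\dots,\cos(2k-1)\theta,\ \sin\theta,\sin3\theta,\dots,\sin(2k-1)\theta),\]
for $\theta\in\bS^1=\R/2\pi\Z$, and its convex hull $B_{2k}\subset\R^{2k}$. Rotations of $\bS^1$ act linearly on $B_{2k}$, which makes it a basic example of an orbitope \cite{SSS}. We say that $X\subset\bS^1$ \textit{spans a face} if $SM_{2k}(X)$ is the vertex set of a proper face of $B_{2k}$.

Smilansky \cite{Smil} lists the faces of $B_4$. For general $k$, two points span an edge when the arc between them is shorter than $2\pi(k-1)/(2k-1)$ \cite{BN}, and Vinzant \cite{Vin} shows that this threshold is sharp. Barvinok, Lee and Novik \cite{BLN} prove that any $k$ points on an arc of length $\pi/2$ span a face, and Sinn \cite{Sinn} proves that all proper faces are simplices. The problem of describing the higher dimensional faces closes the paper \cite{Vin}, and it is recorded as open for $k>2$ in \cite{ABF,MS}. This is the problem we solve.

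A face never contains two antipodal points, so we may record its vertices modulo $\pi$ together with signs. A \textit{pattern} is a sequence $\sigma=(\sigma_1,\dots,\sigma_m)$ of signs $\pm1$ with $\sigma_1=1$. Let
\[\Delta_m=\{x\in\R^m\;:\;0=x_1<x_2<\dots<x_m<\pi\},\]
and put $x_{m+1}=x_1+\pi$ and $\sigma_{m+1}=-1$. Define
\begin{equation}\label{eq:y}
X(\sigma,x)=\{y_1,\dots,y_m\},\qquad\text{where }\; y_j=\begin{cases}x_j&\text{if }\sigma_j=1,\\ x_j+\pi&\text{if }\sigma_j=-1.\end{cases}
\end{equation}
A finite subset of $\bS^1$ that contains $0$ and has no antipodal pair equals $X(\sigma,x)$ for exactly one $\sigma$ and one $x\in\Delta_m$. So the faces of $B_{2k}$ are, up to rotation, the points of the sets
\[F_\sigma=\{x\in\Delta_m\;:\;X(\sigma,x)\text{ spans a face of }B_{2k}\}.\]
Let $s=\#\{j\leq m:\sigma_j\neq\sigma_{j+1}\}$ be the number of sign changes of $\sigma$, which is odd.

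\begin{thm}\label{cells}
Let $\sigma$ be a pattern of length $m$ with $s$ sign changes.
\begin{enumerate}
\item[(a)] The set $F_\sigma$ is nonempty if and only if $2m-s\leq 2k-1$.
\item[(b)] In that case $F_\sigma$ is the closure in $\Delta_m$ of a smooth submanifold $E_\sigma$ diffeomorphic to $\R^{\min(m,\,2k-m)-1}$. Every point of $E_\sigma$ gives an exposed face.
\end{enumerate}
\end{thm}

For example, up to the choice of the vertex placed at $0$, the body $B_6$ has six families of faces:
\begin{center}
\begin{tabular}{c|cccccc}
$\sigma$&$+$&$++$&$+++$&$+-+$&$+-++$&$+-+-+$\\ \hline
dimension of the face&0&1&2&2&3&4\\
dimension of $E_\sigma$&0&1&2&2&1&0
\end{tabular}
\end{center}

The second theorem locates the vertices. Let $V_d$ be the real span of the functions $\cos j\theta$ and $\sin j\theta$ with $0\leq j\leq d$ and $j\equiv d \pmod 2$.

\begin{thm}\label{param}
Choose an odd number $p\leq 2k-1$, a nonzero nonnegative $R\in V_{2k-1-p}$, and an alternating sequence
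\[1=t_1>t_2<t_3>\dots<t_p>t_{p+1}=-1\]
in $[-1,1]$. There are unique $\mu>0$ and $\xi\in\Delta_p$ with
\begin{equation}\label{eq:areas}
\mu\int_{\xi_j}^{\xi_{j+1}}R(\theta)\prod_{i=1}^p|\sin(\theta-\xi_i)|\,d\theta\;=\;|t_{j+1}-t_j|\qquad\text{for }j=1,\dots,p,
\end{equation}
and the set $\{\xi_j: j\leq p,\ t_j=1\}\cup\{\xi_j+\pi: j\leq p,\ t_j=-1\}$ spans an exposed face of $B_{2k}$. Every exposed face with vertex $SM_{2k}(0)$ arises in this way. If it has at least $k$ vertices, then it determines $p$, $t$, and $R$ up to a positive multiple. Every proper face is obtained from one of these by rotating and deleting vertices.
\end{thm}

The \textit{algebraic boundary} of $B_{2k}$ is the Zariski closure of $\partial B_{2k}$ in $\C^{2k}$. For $k=2$ it has two irreducible components \cite{RS,Sinn}. For general $k$, Sinn \cite{Sinn} shows that the variety of $k$-secant planes of the curve is a component. We find all the others.

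\begin{thm}\label{algebraic}
Let $k\geq2$. Each irreducible component of the algebraic boundary of $B_{2k}$ is swept out by a family of faces with $m$ vertices, where $k\leq m\leq 2k-1$. There is one component for $m=2k-1$ and one for $m=2k-2$. For each smaller $m$, there is one for every divisor $e$ of $2k-1$ with $e\geq 2k-1-m$. The total number of components is
\[k\;+\sum_{e\,\mid\,2k-1,\ \ e<2k-1}(e-1).\]
\end{thm}

From now on $n=2k-1$. As in \cite{BN}, we identify linear functionals on $\R^{2k}$ with elements of $V_n$ by composing with $SM_{2k}$. Every $f\in V_n$ satisfies $f(\theta+\pi)=-f(\theta)$, so $f\leq1$ implies $|f|\leq1$. For such an $f$, a \textit{contact point} is a solution of $f=1$ on $\bS^1$. The elementary facts that we use about $V_n$ are collected in Section~\ref{facts}. We include the proof of the following known lemma (see \cite{BN,Sinn}).

\begin{lemma}\label{support}
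A nonempty set $X$ spans an exposed face if and only if it is the set of contact points of some $f\in V_n$ with $f\leq1$. It spans a face if and only if it is contained in such a set.
\end{lemma}
\begin{proof}
The origin is interior to $B_{2k}$, so the supporting hyperplanes are the hyperplanes $\{f=1\}$ with $\max f=1$. The contact points of $f$ are zeros of $f'$ and are distinct modulo $\pi$. By Fact~\ref{hermite}, there are at most $n$ of them and their images under $SM_{2k}$ are linearly independent. Thus exposed faces are simplices. Every proper face is a face of an exposed face, and conversely.
\end{proof}

\section{Prescribing the extrema}

Davis \cite{Davis} shows that a real polynomial with only real critical points is determined, up to an affine change of variable, by its sequence of extreme values. Extensions and trigonometric versions appear in \cite{Vid,FS,Arn}. We need a periodic version with a weight, which will account for the remaining critical points.

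\begin{lemma}\label{davis}
Fix $p\geq1$ and a nonzero nonnegative trigonometric polynomial $R$. Let $I_j(\xi)$ be the integral in \eqref{eq:areas}. Then $(\mu,\xi)\mapsto\mu\,(I_1(\xi),\dots,I_p(\xi))$ is a diffeomorphism from $(0,\infty)\times\Delta_p$ onto $(0,\infty)^p$.
\end{lemma}
\begin{proof}
The functions $I_j$ extend continuously to the closure of $\Delta_p$. There $\sum_jI_j>0$, and $I_j=0$ exactly when $\xi_j=\xi_{j+1}$. Hence the map is proper.

Suppose that $(\delta\mu,\delta\xi)$ lies in the kernel of its differential. The integrand of $I_j$ vanishes at both endpoints, so
\[\int_{\xi_j}^{\xi_{j+1}}R(\theta)\prod_{i=1}^p|\sin(\theta-\xi_i)|\;\psi(\theta)\,d\theta=0,\qquad\text{where }\;\psi=\frac{\delta\mu}{\mu}-\sum_{i=2}^p\delta\xi_i\cot(\theta-\xi_i).\]
Then $\psi$ has a zero in each of the $p$ open intervals $(\xi_j,\xi_{j+1})$. Since $\psi\prod_{i\geq2}\sin(\theta-\xi_i)$ belongs to $V_{p-1}$, Fact~\ref{hermite} gives $\psi\equiv0$. So $\delta\xi=0$ and $\delta\mu=0$. A proper local diffeomorphism from a connected manifold to a simply connected one is a diffeomorphism.
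\end{proof}

\begin{proof}[Proof of Theorem~\ref{param}]
Lemma~\ref{davis} gives $\mu$ and $\xi$. Since $n$ is odd, differentiation is a bijection of $V_n$. Let $f\in V_n$ satisfy
\begin{equation}\label{eq:fprime}
f'=\pm\,\mu R\prod_{i=1}^p\sin(\theta-\xi_i),
\end{equation}
with the sign chosen so that $f$ decreases on $(\xi_1,\xi_2)$. By \eqref{eq:areas}, $f(\xi_{j+1})-f(\xi_j)=t_{j+1}-t_j$. Summing and using $f(\pi)=-f(0)$ gives $f(0)=1$, and so $f(\xi_j)=t_j$ for all $j$. As $f$ is strictly monotone on each $[\xi_j,\xi_{j+1}]$, we have $|f|\leq1$, and the contact points of $f$ are the points listed in the theorem.

Conversely, suppose that $f\leq 1$ and $f(0)=1$. Let $0=\xi_1<\dots<\xi_p$ be the points of $[0,\pi)$ at which $f'$ changes sign. Then $p$ is odd, \eqref{eq:fprime} holds with $\mu=1$ and a nonnegative $R\in V_{n-p}$, and \eqref{eq:areas} holds with $t_j=f(\xi_j)$. If there are at least $k$ contact points, then the conditions $f=1$ and $f'=0$ at these points determine $f$ by Fact~\ref{hermite}. In turn $f$ determines $p$, $t$ and $\mu R$. The last claim is Lemma~\ref{support}.
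\end{proof}

\section{Pushing a supporting polynomial toward lower degree}\label{push}

Here we construct a flow that keeps the pattern of a face, removes all unnecessary contact, and shrinks the leading coefficient of the supporting polynomial. Fix a pattern $\sigma$, put $c=2m-s$, and suppose that $n\geq c$. Let $\cP_d$ be the space of all real trigonometric polynomials of degree at most $d$.

For $x\in\R^m$, define $y_j$ by \eqref{eq:y} and set
\[\gamma_j=x_{j+1}-x_j\qquad\text{and}\qquad U_x(\theta)=\prod_{j=1}^m\bigl(1-\cos(\theta-y_j)\bigr).\]
Consider the sets
\begin{align*}
M&=\{(x,A)\in\R^m\times\cP_{n-m}\;:\;x_1=0\text{ and }f:=1-U_xA\text{ lies in }V_n\},\\
K&=\{(x,A)\in M\;:\;A\geq0\text{ on }\bS^1\text{ and all }\gamma_j\geq0\},\\
G&=\{(x,A)\in M\;:\;A>0\text{ on }\bS^1\text{ and all }\gamma_j>0\}.
\end{align*}
Let $\pr(x,A)=x$, and let $a=a(f)\in\C$ be the coefficient of $e^{in\theta}$ in $f$. By Lemma~\ref{support} and Fact~\ref{divide}, $F_\sigma=\pr(K)\cap\Delta_m$. We define $E_\sigma=\pr(G)$. Its points give exposed faces, since on $G$ the contact points of $f$ are exactly $y_1,\dots,y_m$.

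On $K$ we have $0\leq U_xA\leq2$, and $U_x$ ranges over a compact set of nonzero polynomials. Hence $K$ is compact. No two of the $y_j$ are antipodal on $K$. So $\gamma_j=0$ can only happen when $\sigma_j=\sigma_{j+1}$, and then $y_j=y_{j+1}$, with indices read cyclically.

Fix a point of $K$. For a contact point $y$ of $f$, let $r=r(y)\geq0$ be the number of indices $j$ with $y_j=y$. Call $y$ \textit{ordinary} if $A(y)>0$ and \textit{excessive} if $A(y)=0$. The zeros of $A$ have even order, so $f'$ vanishes to order $2r-1$ at an ordinary point and to order at least $2r+1$ at an excessive one. Therefore
\begin{equation}\label{eq:count}
N:=\sum_{y\text{ ordinary}}(2r-1)+\sum_{y\text{ excessive}}(2r+1)\;\leq\; n.
\end{equation}
Call $h\in\cP_n$ \textit{admissible} if it vanishes to order at least $2r-1$ at each ordinary point and at least $2r$ at each excessive point.

\begin{lemma}\label{smooth}
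Near each point of $K$, the set $M$ is a smooth manifold of dimension $n-m$. For every admissible $g\in V_n$, there is a tangent vector $(\delta x,\delta A)$ and a real number $\tau$ such that $\delta f=g+\tau f'$ and $\delta A(y)=-(g/U_x)(y)$ at every excessive point $y$.
\end{lemma}
\begin{proof}
First ignore the condition $x_1=0$. For arbitrary $\delta x$ and $\delta A$ we have
\begin{equation}\label{eq:variation}
\delta(U_xA)=U_x\,\delta A-U_xA\sum_{j=1}^m\delta x_j\cot\frac{\theta-y_j}{2}.
\end{equation}
By Fact~\ref{divide}, the first term runs over all elements of $\cP_n$ that vanish to order $2r$ at every contact point. The term with $\delta x_j$ vanishes to order exactly $2r-1$ at $y_j$ if $y_j$ is ordinary, and to order at least $2r$ at every contact point in all other cases. So the variations \eqref{eq:variation} are exactly the admissible polynomials. At an excessive point $y$, the polynomial $A$ has at least a double zero, and thus $\delta(U_xA)/U_x$ takes the value $\delta A(y)$.

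By \eqref{eq:count} and Fact~\ref{hermite}, every element of $\cP_n$ is congruent modulo $V_n$ to an admissible one. Hence the map sending $(x,A)$ to the class of $1-U_xA$ in the $n$-dimensional space $\cP_n/V_n$ is a submersion. Its zero set is smooth of dimension $m+(2n-2m+1)-n$, and every admissible $g\in V_n$ is $\delta f$ for some tangent vector.

Rotation gives the tangent vector with all $\delta x_j=1$, $\delta A=-A'$ and $\delta f=-f'$. It is transverse to $\{x_1=0\}$, and its $\delta A$ vanishes at the zeros of $A$. Adding a multiple of it, we can arrange that $\delta x_1=0$.
\end{proof}

Note that rotation changes neither the $\gamma_j$ nor $|a|^2$.

\begin{lemma}\label{field}
There is a smooth vector field $v$ on a neighborhood of $K$ in $M$ such that, at every point of $K$,
\begin{enumerate}
\item[(i)] $(vA)(y)>0$ whenever $A(y)=0$,
\item[(ii)] $v\gamma_j>0$ whenever $\gamma_j=0$, and
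\item[(iii)] $v|a|^2\leq-|a|^2$, provided that $n>c$.
\end{enumerate}
Moreover, $a:M\to\C$ is a submersion at the points of $K$ where $a=0$.
\end{lemma}
\begin{proof}
The three conditions are preserved by convex combinations. By a partition of unity, it is enough to construct $v$ near one point of $K$. We first find a single tangent vector. By Lemma~\ref{smooth}, (i) holds if we use an admissible $g\in V_n$ with
\begin{equation}\label{eq:sign}
g^{(2r)}(y)<0\qquad\text{at every excessive point }y.
\end{equation}

\noindent\textbf{(Case $N<n$.)} Admissibility together with the values in \eqref{eq:sign} amounts to $N$ interpolation conditions. By Fact~\ref{top}, we can satisfy them and give $a(g)$ any value. We take $a(g)=-a$.

\medskip
\noindent\textbf{(Case $N=n$.)} Now \eqref{eq:count} accounts for all zeros of $f'$ with their exact multiplicities. Also $a\neq0$, as otherwise $f'\in V_{n-2}$. Take
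\[g=\sum_{y\text{ excessive}}f'(\theta)\cot(\theta-y).\]
By Fact~\ref{top}, $g\in V_n$ and $a(g)=-n\ell a$, where $\ell$ is the number of excessive points. At an excessive point $y$, the term indexed by $y$ vanishes to order exactly $2r$. It is negative nearby because $f$ has a maximum at $y$. All other terms vanish there to order at least $2r+1$. So $g$ is admissible and satisfies \eqref{eq:sign}.

Suppose that $\ell=0$. Then $f'$ has no zeros modulo $\pi$ other than the $x_j$. By Rolle's theorem, $\gamma_j=0$ whenever $\sigma_j=\sigma_{j+1}$. So there are exactly $s$ contact points, and $n=\sum(2r-1)=2m-s=c$. Thus $\ell\geq1$ whenever $n>c$.

\medskip
In both cases we have a tangent vector that satisfies (i), with $\delta|a|^2\leq-2|a|^2$ if $n>c$. To get (ii), consider a maximal run of cyclically consecutive indices with the same $y_j$. Give these $x_j$ strictly increasing velocities with sum zero, fix the others, and set $\delta A=0$. By \eqref{eq:variation} this has $\delta f=0$, and it opens each zero gap in the run. Add a large multiple of such a vector for every run, and correct $\delta x_1$ by a rotation.

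Conditions (i) and (ii) are open on $K$. If $a\neq0$, then (iii), when required, holds strictly, so any smooth extension of our vector works nearby. If $a=0$, then $N\leq n-2$, the value $a(g)$ can be chosen freely, and rotation does not move $a$. Hence $a$ is a submersion. Our vector has $\delta a=0$, and we extend it to a local field with $va=-a$.
\end{proof}

We measure the distance to the boundary of $G$ with the function
\[\beta(x,A)=\int_0^{2\pi}\frac{d\theta}{A(\theta)}+\sum_{j=1}^m\frac1{\gamma_j}.\]

\begin{lemma}\label{barrier}
The set $G$ is dense in $K$. The function $\beta:G\to(0,\infty)$ has compact sublevel sets, and $v\beta\leq C-\beta$ on $G$ for some constant $C>0$.
\end{lemma}
\begin{proof}
By compactness, there is an $\eta>0$ such that, on $K$, we have $(vA)(\theta)\geq\eta$ whenever $A(\theta)\leq\eta$, and $v\gamma_j\geq\eta$ whenever $\gamma_j\leq\eta$. So flowing along $v$ for a short positive time moves any point of $K$ into $G$.

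Viewed as a function from $K$ to $(0,\infty]$, $\beta$ is lower semicontinuous by Fatou's lemma and is infinite on $K\setminus G$. Its sublevel sets are therefore compact.

Where $0<A(\theta)\leq\eta$ we have
\[v(1/A)=-\frac{vA}{A^2}\leq-\frac{\eta}{A^2}\leq\frac1{4\eta}-\frac1A.\]
Where $A(\theta)\geq\eta$, the quantity $v(1/A)+1/A$ is uniformly bounded. The same estimates hold for $1/\gamma_j$. Integrating and summing gives the inequality.
\end{proof}

\section{Proof of Theorem~\ref{cells}}

We recognize cells by the Brown-Stallings theorem \cite{Mil}: if every compact subset of a smooth manifold lies in an open set diffeomorphic to $\R^d$, then the manifold is diffeomorphic to $\R^d$. We use it in the following form.

\begin{lemma}\label{engulf}
Let $\Psi$ be a smooth function with compact sublevel sets on a manifold $L$, and let $w$ be a smooth vector field with $w\Psi\leq C-\Psi$. If $\{\Psi\leq C+1\}$ lies in an open set $O\cong\R^d$, then $L\cong\R^d$.
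\end{lemma}
\begin{proof}
Any compact set lies in $\{\Psi\leq b\}$ for some $b\geq C+1$. Multiply $w$ by a compactly supported function that equals $1$ on this sublevel set, and let $\phi_t$ be the resulting flow. For large $t$, the diffeomorphism $\phi_t$ carries $\{\Psi\leq b\}$ into $\{\Psi\leq C+1\}$. So the compact set lies in $\phi_t^{-1}(O)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cells}]
(a) Let $x\in F_\sigma$, with supporting polynomial $f$. Then $f'$ vanishes at each $x_j$, and also inside each of the $m-s$ intervals $(x_j,x_{j+1})$ with $\sigma_j=\sigma_{j+1}$. Hence $c=2m-s\leq n$.

Conversely, suppose that $c\leq n$. Take $\gamma_j=\pi/n$ if $\sigma_j\neq\sigma_{j+1}$ and $\gamma_j=2\pi/n$ otherwise, and then increase $\gamma_m$ by $(n-c)\pi/n$. The $\gamma_j$ sum to $\pi$ and $\cos nx_j=\sigma_j$. So $X(\sigma,x)$ consists of contact points of $\cos n\theta$, and $x\in F_\sigma$.

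\medskip
(b) Since $K$ is compact and $G$ is dense in it, $F_\sigma$ is the closure of $E_\sigma$ in $\Delta_m$. To identify $E_\sigma$, we fix $\sigma$ and induct on the odd number $n\geq c$. Write $G^n$ and $E^n$ for $G$ and $E_\sigma$ in degree $n$, and note that $c\leq2m-1$.

If $n>c$, then $G^{n-2}=G^n\cap\{a=0\}$. By Lemma~\ref{field}, this is a closed submanifold of codimension two. For $\Lambda>0$ put $\Psi=\beta+\Lambda|a|^2$. This function has compact sublevel sets in $G^n$, and
\begin{equation}\label{eq:lyap}
v\Psi\leq C-\Psi,
\end{equation}
where $C$ does not depend on $\Lambda$. For any open neighborhood $O$ of $G^{n-2}$ in $G^n$,
\begin{equation}\label{eq:small}
\{\Psi\leq C+1\}\subset O\qquad\text{for all large }\Lambda,
\end{equation}
because $|a|$ is bounded away from zero on the compact set $\{\beta\leq C+1\}\setminus O$.

\medskip
\noindent\textbf{(Case $n=c$.)} The $c$ zeros of $f'$ found in part (a) are now all of its zeros, and they are simple. So at a point of $G^c$, the polynomial $f$ has the form \eqref{eq:fprime} with $p=c$ and $R=1$. Its extreme values are the $\sigma_j$, together with one value in $(-1,1)$ between each two consecutive equal signs. By Lemma~\ref{davis} and the proof of Theorem~\ref{param}, each choice of these $m-s$ values comes from exactly one point of $G^c$, which depends smoothly on them. Hence $G^c\cong(-1,1)^{m-s}\cong\R^{c-m}$.

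\medskip
\noindent\textbf{(Case $c<n\leq2m-1$.)} By induction, $G^{n-2}\cong\R^{n-m-2}$. Its normal bundle in $G^n$ is trivial, so it has a tubular neighborhood $O\cong\R^{n-m}$. Then \eqref{eq:lyap}, \eqref{eq:small} and Lemma~\ref{engulf} give $G^n\cong\R^{n-m}$.

In both of these cases $2m\geq n+1$. An element of $V_n$ divisible by $U_x$ has $2m$ zeros modulo $\pi$, so it is zero. It follows that $\pr$ is injective on the compact set $K$ and is an immersion on $G^n$. Thus $E^n$ is an embedded submanifold diffeomorphic to $\R^{n-m}$, and $n-m=(2k-m)-1$.

\medskip
\noindent\textbf{(Case $n>2m-1$.)} For $x\in\Delta_m$, the $2m$ conditions $f(x_j)=\sigma_j$ and $f'(x_j)=0$ are independent on $V_n$ and on $V_{n-2}$. So, over $\Delta_m$, the set $M$ is a bundle of affine spaces, and $E^{n-2}\subset E^n$ are open subsets of $\Delta_m$. By induction, $E^{n-2}\cong\R^{m-1}$.

Each fiber of $G^n\to E^n$ is convex. On it, $\Psi$ has compact sublevel sets and a positive definite Hessian, since the integral in $\beta$ contributes $2\int(\delta A)^2/A^3$ and $|a|^2$ is convex. So $\Psi$ has a unique minimizer $A_x$ on the fiber, and $A_x$ is smooth in $x$ by the implicit function theorem. On $E^n$, define
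\[\rho(x)=\Psi(x,A_x)\qquad\text{and}\qquad w(x)=d\pr\bigl(v(x,A_x)\bigr).\]
The derivative of $\Psi$ along the fiber vanishes at $A_x$. Hence $w\rho=(v\Psi)(x,A_x)\leq C-\rho$. The sublevel sets of $\rho$ are the projections of those of $\Psi$, so they are compact. Applying \eqref{eq:small} to $O=G^n\cap\pr^{-1}(E^{n-2})$ shows that $\{\rho\leq C+1\}\subset E^{n-2}$ for large $\Lambda$. Lemma~\ref{engulf} now gives $E^n\cong\R^{m-1}$.
\end{proof}

\begin{remark}\label{connected}
The set $G$ is connected for every $n\geq c$. For $n\leq 2m-1$ it is a cell, and for larger $n$ it maps openly onto a cell with convex fibers.
\end{remark}

\section{Understanding the subsets of the regular polygon}\label{polygon}

The proof of Theorem~\ref{cells}(a) shows that every possible pattern occurs among the subsets of the regular $n$-gon. We now determine which of these subsets can be joined by a complex family of polynomials. A related question, on the connected components of spaces of solvable Pell-Abel equations, is answered by Bogatyrev and Gendron \cite{BG} using flat surfaces.

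Put $z=e^{i\theta}$ and view $V_n\otimes\C$ as the space of odd Laurent polynomials of degree at most $n$. For $0\leq m\leq n$, let
\[Y^n_m=\{(f,S)\;:\;f\in V_n\otimes\C,\ \ S\subset\C^*,\ \ |S|=m,\ \ f-1\text{ has roots of order exactly two on }S\}.\]
Encoding $S$ by a monic polynomial makes this a variety defined over $\Q$. Near a point $(f,S)$, the critical points near $S$ are holomorphic functions of $f$, and the critical values have differentials $h\mapsto h(z)$ for $z\in S$. These are independent, because $S\cap-S=\emptyset$ and $z^nh$ is an arbitrary polynomial of degree at most $n$ in $z^2$. So $Y^n_m$ is smooth of dimension $n+1-m$, and its connected components are its irreducible components.

Let $\zeta=e^{2\pi i/n}$. For $J\subset\Z/n$ with $|J|=q$, define
\[P_J=\bigl(\cos n\theta,\ \{\zeta^j:j\notin J\}\bigr)\in Y^n_{n-q}.\]
Write $J\sim J'$ if $P_J$ and $P_{J'}$ lie on the same component. The connected group $\C^*$ acts by rescaling $z$, so it preserves each component. In particular, $J\sim J+1$.

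For a pattern $\sigma$ with $2m-s\leq n$, the connected set $G$ of Section~\ref{push} maps to a single component $Y_\sigma$ of $Y_m^n$ by $(x,A)\mapsto(f,\{e^{iy_j}\})$. Since $G$ is dense in $K$,
\begin{equation}\label{eq:PJ}
P_J\in Y_\sigma\quad\text{whenever a rotation of }\{2\pi j/n:j\notin J\}\text{ has pattern }\sigma.
\end{equation}

For $q\geq2$, let $d(J)$ be the greatest common divisor of $n$ and the differences of elements of $J$. Let $T_d$ be the Chebyshev polynomial with $T_d(\cos\theta)=\cos d\theta$.

\begin{prop}\label{components}
Let $|J|=|J'|\geq2$. Then $J\sim J'$ if and only if $d(J)=d(J')$. Moreover, $d(J)$ is the largest divisor $d$ of $n$ such that every $f$ on the component through $P_J$ has the form $T_d(g)$ with $g\in V_{n/d}\otimes\C$.
\end{prop}

\begin{proof}
The plan is to bring $J$ to an arithmetic progression by monodromy and then to change the step of the progression by Galois conjugation.

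\medskip
\noindent\textbf{Step 1: swaps.} \textit{If $i\in J$ and $J'$ is the image of $J$ under the transposition of $i+j$ and $i-j$, then $J\sim J'$.}

We may assume that $i=0$ and $1\leq j\leq k-1$. Consider $f_\lambda=T_n(\lambda\cos\theta)$. The numbers $\pm\cos(2\pi l/n)$ for $1\leq l\leq k-1$ are nonzero and distinct because $n$ is odd. For $\lambda\in\C^*$ different from all of them, $f_\lambda-1$ has roots of order exactly two at both solutions of
\[\lambda(z+z^{-1})/2=\cos(2\pi l/n),\]
for each $l$. At $\lambda=1$ these solutions are $\zeta^{\pm l}$. A simple loop from $\lambda=1$ that encloses only the exceptional value $\cos(2\pi j/n)$ exchanges $\zeta^j$ with $\zeta^{-j}$ and fixes the other solutions. This gives a path from $P_J$ to $P_{J'}$. Note that swaps preserve $d(J)$.

\medskip
\noindent\textbf{Step 2: progressions.} \textit{If $d(J)=1$, then $J\sim\{0,u,\dots,(q-1)u\}$ for some unit $u$ of $\Z/n$.}

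Among all sets obtained from $J$ by swaps and translations, choose one that contains two elements $0\neq u$ with $b=\gcd(u,n)$ as small as possible. Consider the graph on $\Z/n$ that joins $x$ to $-x$ and to $2u-x$. As $n$ is odd, the component of $x$ is $\pm x+b\Z/n$. By Step 1, we may apply the transposition along any edge that avoids $0$ and $u$. Recall that the transpositions along the edges of a connected graph generate the full symmetric group on its vertices.

Suppose that $b>1$. Our set then contains some $x\notin b\Z/n$, and the component of $x$ avoids $0$ and $u$. By the Chinese remainder theorem, it contains an $x'$ with $\gcd(x',n)=\gcd(x,b)<b$. Swaps produce a set containing $0$ and $x'$, contrary to the choice of $b$.

So $b=1$ and the graph is connected. Its degrees are at most two, and $0$ and $u$ have degree one. It is therefore a path with ends $0$ and $u$, and it stays connected when they are removed. Hence all $q$-element sets containing $0$ and $u$ are equivalent.

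\medskip
\noindent\textbf{Step 3: changing the step.} \textit{All $q$-element progressions whose step is a unit are equivalent.}

We may assume that $m=n-q\geq1$. Let $\sigma=(1,-1,1,\dots)$ be the alternating pattern of length $m$. With $x_{j+1}=j\pi/n$ we get $e^{iy_{j+1}}=(-1)^je^{ij\pi/n}=\zeta^{jk}$. By \eqref{eq:PJ}, $Y_\sigma$ contains $P_{J_0}$ for $J_0=\{jk:m\leq j<n\}$. This is a progression whose step $k=(n+1)/2$ is a unit.

Let $f=\cos m\theta$ if $m$ is odd. If $m$ is even, let $f=T_{m+1}(\lambda\cos\theta)$ with $\lambda<1$ rational and close to $1$. In both cases $f\in V_n$ has rational Laurent coefficients and $|f|\leq1$. The set $S$ of all multiple roots of $f-1$ in $\C^*$ consists of $m$ double roots on the unit circle, with pattern $\sigma$ after a rotation. So $(f,S)$ is a point of $Y_\sigma$ that is fixed by every automorphism of $\C$.

These automorphisms permute the components of $Y_m^n$, which are disjoint. Hence they preserve $Y_\sigma$. An automorphism with $\zeta\mapsto\zeta^u$ takes $P_{J_0}$ to $P_{uJ_0}$, so $J_0\sim uJ_0$ for every unit $u$. Together with translations this proves the claim. By Step 2, all $q$-element sets with $d(J)=1$ are now equivalent.

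\medskip
\noindent\textbf{Step 4: composites.} Let $d=d(J)$ and $e=n/d$. After a translation, $J=dJ_1$ for a set $J_1\subset\Z/e$ with $d(J_1)=1$. For $(g,S)\in Y^e_{e-q}$, let $S'$ be the set of $z\in\C^*$ at which $g$ takes one of the values $\cos(2\pi l/d)$ with $1\leq l\leq(d-1)/2$. On the Zariski open set where $S'$ has the maximal size $(d-1)e$, we have a morphism
\[(g,S)\;\mapsto\;(T_d(g),\,S\cup S')\in Y^n_{n-q}.\]
It is defined at $P_{J_1}$ and takes this point to $P_J$. By Steps 2 and 3 in degree $e$, all possible points $P_{J_1}$ lie on one component, and a Zariski open part of this component is connected. So $d(J)=d(J')$ implies $J\sim J'$.

The morphism has finite fibers, and both varieties have dimension $q+1$. Its image is thus dense in the component through $P_J$. The map $g\mapsto T_d(g)$ is proper, so its image is closed, and every $f$ on that component has the form $T_d(g)$.

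\medskip
\noindent\textbf{Step 5: the converse.} Suppose that $d$ divides $n$ and every $f$ on the component through $P_J$ has the form $T_d(g)$. We show that $d$ divides $d(J)$, which completes the proof.

The critical values near the $n$ points $\zeta^j$ have independent differentials at $\cos n\theta$. So we can choose $f_\nu\to\cos n\theta$ on this component such that the critical values near $\zeta^j$ differ from $\pm1$ for all $j\in J$. Write $f_\nu=T_d(g_\nu)$ and pass to a subsequence with $g_\nu\to g$. The only critical values of $T_d$ are $\pm1$, so these critical points of $f_\nu$ are critical points of $g_\nu$. Hence $\zeta^j$ is a critical point of $g$ for every $j\in J$.

The roots of $T_d(w)=\cos n\theta$ are $w=\cos((n\theta+2\pi l)/d)$. By analyticity, $g$ equals one of these functions. Its critical points are spaced $\pi d/n$ apart in $\theta$. So $d$ divides $2(j-j')$ for all $j,j'\in J$, and $d$ is odd.
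\end{proof}

\section{Proof of Theorem~\ref{algebraic}}

\begin{proof}
For a pattern $\sigma$ with $2m-s\leq n$, let $\Sigma_\sigma$ be the union of the relative interiors of the faces in $E_\sigma$ and their rotations. Distinct faces have disjoint relative interiors, and each face is listed at most $m$ times. By Theorem~\ref{cells}, $\Sigma_\sigma$ is a semialgebraic set of dimension
\[(m-1)+\min(m,2k-m).\]
This equals $n$ if $m\geq k$ and is smaller otherwise. By the same theorem, the closures of the sets $\Sigma_\sigma$ cover the $n$-dimensional sphere $\partial B_{2k}$. Those of lower dimension are nowhere dense in it. So the algebraic boundary is the union of the Zariski closures of the $\Sigma_\sigma$ with $m\geq k$.

For a component $Y$ of $Y_m^n$, let $H_Y$ be the Zariski closure of the set of points
\begin{equation}\label{eq:span}
\sum_{z\in S}b_z\,SM_{2k}(z),\qquad\text{where }(f,S)\in Y\text{ and }\sum_{z\in S} b_z=1.
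\end{equation}
This variety is irreducible, of dimension at most $(n+1-m)+(m-1)=n$. For $m\geq k$ and $Y=Y_\sigma$ it contains $\Sigma_\sigma$, so it is a hypersurface and equals the Zariski closure of $\Sigma_\sigma$.

By \eqref{eq:PJ} and the proof of Theorem~\ref{cells}(a), the components $Y_\sigma$ with $m\geq k$ are exactly the components through the points $P_J$ with $q=|J|\leq k-1$. It remains to see that different components give different hypersurfaces, and to count them.

Since $f=1$ and $f'=0$ on $S$, the functional $f$ annihilates every derivative of the expression \eqref{eq:span}. So the tangent hyperplane at a general point of $H_Y$ is $\{f=1\}$. Thus $H_Y$ determines the closure of the projection of $Y$ to $V_n\otimes\C$. This closure has dimension $q+1$, and for $q\geq2$ it determines $d(J)$ by Proposition~\ref{components}. Hence it determines $Y$.

For $q=0$ and for $q=1$, all sets $J$ are translates of one another, and there is one component. For $q\geq2$ and a divisor $e$ of $n$, a $q$-element set with $d(J)=n/e$ exists if and only if $q\leq e$. The divisor $e=n$ contributes once for each $q=2,\dots,k-1$. A proper divisor satisfies $e\leq n/3\leq k-1$, so it contributes $e-1$ times. Adding these gives the formula.
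\end{proof}

For instance, the algebraic boundaries of $B_4$, $B_6$ and $B_8$ have $2$, $3$ and $4$ components, while that of $B_{10}$ has $7$. The two extra components of $B_{10}$ come from faces with six and seven vertices that are exposed by polynomials $T_3(g)$ with $g\in V_3$.

Theorems~\ref{cells} and~\ref{param} account for every face of $B_{2k}$, with vertices given implicitly by the system \eqref{eq:areas}. We have not computed the degrees or the equations of the hypersurfaces in Theorem~\ref{algebraic}, and it would be interesting to find them.

\section{Useful facts about trigonometric polynomials}\label{facts}

\begin{fact}\label{hermite}
A nonzero element of $V_d$ has at most $d$ zeros modulo $\pi$, counted with multiplicity. If $g\in V_d$ and $g(x)=0$, then $g/\sin(\theta-x)\in V_{d-1}$. Given points $x_i$ that are distinct modulo $\pi$ and integers $e_i\geq0$ with $\sum e_i\leq d+1$, the values $g^{(l)}(x_i)$ for $0\leq l<e_i$ can be prescribed arbitrarily by some $g\in V_d$.
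\end{fact}
\begin{proof}
The space $V_d$ consists of the binary forms of degree $d$ in $\cos\theta$ and $\sin\theta$, which gives the first two claims. For the third, add conditions until $\sum e_i=d+1=\dim V_d$. The evaluation map is then injective, and hence bijective.
\end{proof}

\begin{fact}\label{top}
If $d=n$ and $\sum e_i<n$ in Fact~\ref{hermite}, then the coefficient $a(g)$ of $e^{in\theta}$ can also be prescribed. If $f\in V_n$ and $f'(y)=0$, then $g=f'\cot(\theta-y)$ lies in $V_n$ and $a(g)=-n\,a(f)$.
\end{fact}
\begin{proof}
Put $N=\sum e_i$. Adding $(\alpha e^{i(n-N)\theta}+\bar\alpha e^{-i(n-N)\theta})\prod_i\sin^{e_i}(\theta-x_i)$ to $g$ keeps the prescribed values and changes $a(g)$ by a fixed nonzero multiple of $\alpha\in\C$. For the second claim, use Fact~\ref{hermite}, the identity $a(f')=in\,a(f)$, and the limit $\cot(\theta-y)\to i$ as $e^{i\theta}\to\infty$.
\end{proof}

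\begin{fact}\label{divide}
For $d\geq1$, an element of $\cP_d$ vanishes to order at least two at $y$ if and only if it lies in $(1-\cos(\theta-y))\,\cP_{d-1}$.
\end{fact}
\begin{proof}
Multiply by $z^d$ and use the identity $1-\cos(\theta-y)=-(z-e^{iy})^2/(2e^{iy}z)$.
\end{proof}

\end{document}
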